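\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\refitem}{\par\noindent\hangindent=2em\hangafter=1 }
\title{Social Learning with Noisy Observation:\\ Private Errors Eliminate Wrong Herds}
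\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study sequential social learning when each agent observes every earlier action with her own independent Gaussian error. We show that any positive amount of such noise produces asymptotic learning for every informative signal distribution, bounded or not. The only requirement, which is also necessary for learning in every equilibrium, is that the first agent respond to her signal. The wrong herds of the classical model therefore do not survive arbitrarily small private errors of observation. Learning is sustained by agents who misread the history and fall back on their own information. With bounded signals it is slow, and mistakes never stop entirely. Missing observations have no comparable effect: under selective sampling with display probabilities bounded away from zero, a herd always forms, and learning occurs if and only if private beliefs are unbounded.
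\end{abstract}

\section{Introduction}

The best-known conclusion of the social learning literature is that rational agents can follow a wrong action forever. If private signals have bounded strength, the history of decisions comes to outweigh any one of them, and new information stops entering. Learning is then possible only with unbounded signals (Smith and S{\o}rensen, 2000). This conclusion assumes that everyone perceives the history in exactly the same way. In practice, different people overlook or misread different parts of it. Zhao (2026) characterizes when learning \emph{survives} selective observation, under assumptions on signals that rule out herding from the start. We ask about the case those assumptions exclude: can imperfect observation \emph{create} learning where perfect observation fails?

Our main result is that it can, and that an arbitrarily small imperfection suffices. Take the standard binary model, and let each agent see each earlier action plus independent Gaussian noise of variance $\sigma^2$. For every $\sigma>0$ and every informative signal distribution, the probability of a correct action converges to one, provided that the first agent responds to her signal. With a uniform prior this proviso always holds. The observation technology is the same at all dates, is unrelated to the signal distribution, and gives every agent a reading of every predecessor. Thus, with bounded signals, long-run welfare is first-best at every positive noise level and strictly lower at zero.

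Noise helps because an agent who misreads the history may become uncertain enough to use her signal. The difficulty is that the supply of such agents is endogenous. One might expect it to vanish exponentially fast, since it takes many errors to overlook a long herd. Moreover, agents who misread the history badly may oppose the herd \emph{without} using their signals, and their actions can drown out the informative ones. Beliefs are mixtures over all possible hidden histories, so we cannot settle either issue by computing the equilibrium.

We argue indirectly, in two steps. The first shows that dissent cannot die out quickly. If it did, a sparse sequence of additional dissenting actions would go unnoticed. Some finite history would then be strong evidence against the consensus and yet leave it in place. But a fixed positive fraction of all later agents receive readings that point almost conclusively to that history, whether or not it occurred. These agents would keep dissenting, which is a contradiction. The second step shows that frequent dissent is informative. Social log odds are a difference of two convex functions of the noise. An isoperimetric inequality then implies that, if many agents are convinced against the consensus, enough others are undecided. Together the two steps rule out a wrong consensus.

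We also show that this learning is slow. With bounded signals, the conditional probability of a mistake is not $O(t^{-\alpha})$ for any $\alpha>1/2$, and no herd ever forms. As an extension, we return to selective sampling, in which observations may be missing but are never false. If display probabilities are bounded away from zero, a herd forms almost surely and unbounded beliefs are again necessary for learning.

\subsection{Related Literature}

Wrong herds were identified by Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992), and traced to bounded beliefs by Smith and S{\o}rensen (2000). Bikhchandani et al.\ (2024) survey the field. Under incomplete observation the main tool is the improvement principle of Acemoglu et al.\ (2011), which Kartik et al.\ (2024) extend to general preferences and Zhao (2026) to action-dependent sampling. That principle stops giving improvements once a private signal has no decision value. We use a payoff comparison of this kind only to show that a consensus emerges.

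Several papers obtain learning with bounded signals by building a supply of independent decisions into the model. In Acemoglu et al.\ (2011) and Peres et al.\ (2020), agents act on little or no social information with exogenous probabilities that vanish but are not summable. Chen (2026) corrects the former result, and shows that such agents need not suffice when their actions are diluted by uninformative dissent. Our second step addresses this dilution, and the sum in Proposition~\ref{prop:informative} is the counterpart of the sum in Chen's corrected condition. In our model both kinds of dissent are determined in equilibrium.

Sugano (2026) and Chen (2026) construct deterministic networks on which bounded signals are aggregated. Sugano's condition on the prior is the one we use, and his construction also relies on agents inferring dissent that did not occur. These networks are tailored to the signal distribution, and Sugano proves that no deterministic network works for all bounded signals. We obtain learning on the complete network for all signal distributions at once.

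Noise in the observation of actions has been studied in other forms. In Le, Subramanian, and Berry (2017), errors enter a common record, and wrong cascades persist. Vives (1993) and Amador and Weill (2012) study public and private noisy observation in large populations whose continuous actions always reflect private information. Xu (2025) characterizes learning from coarse signals of others' actions, and there too unbounded likelihood ratios in the observation technology matter. See also Arieli, Babichenko, and Hann-Caruthers (2024) on beneficial garbling. In our setting unbounded likelihood ratios alone do not explain learning: the same Gaussian readings, if shared by all agents, leave wrong herds intact.

The proofs borrow several mathematical ideas. The moment calculation in Lemma~\ref{lem:sparse} is standard in the detection of sparse Gaussian mixtures (Ingster and Suslina, 2003). Our use of Ehrhard's (1983) inequality to control the lower tail of a convex function follows Paouris and Valettas (2018). The isoperimetric inequality behind Lemma~\ref{lem:band} is due to Lov\'asz and Vempala (2007).

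\section{Setup}
\subsection{Preferences, signals, and equilibrium}

The state is $\omega\in\{0,1\}$, with prior $\pi=\PP(\omega=1)\in(0,1)$. We write $\PP_s$ and $\EE_s$ for probability and expectation given $\omega=s$. Agents $t=1,2,\dots$ act in order. Agent $t$ chooses $A_t\in\{0,1\}$ and receives $\one\{A_t=\omega\}$.

Given $\omega=s$, private signals are i.i.d.\ with law $F_s$. The laws $F_0$ and $F_1$ are distinct and mutually absolutely continuous, with likelihood ratio $L=dF_1/dF_0$. They are otherwise arbitrary. Private beliefs are \emph{bounded} if $\essinf L>0$ and $\esssup L<\infty$, and \emph{two-sided unbounded} if both inequalities fail.

The prior is \emph{responsive} if each action is strictly optimal for the first agent with positive probability:
\begin{equation}\label{eq:responsive}
\essinf L<\frac{1-\pi}{\pi}<\esssup L.
\end{equation}
The uniform prior is responsive for every signal distribution.

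In a Bayesian equilibrium, each agent knows her index and the model, and chooses optimally given her signal and her social record. Ties may be broken in any measurable way, using independent randomization. Equilibria exist by recursion on $t$. \emph{Asymptotic learning} occurs if $\PP(A_t=\omega)\to1$.

\subsection{Noisy Observation}

Fix $\sigma>0$. The social record of agent $t$ is $(Y_{i,t})_{i<t}$, where
\begin{equation}\label{eq:noise}
Y_{i,t}=A_i+\sigma\xi_{i,t}.
\end{equation}
The errors $\xi_{i,t}$ are standard normal, and are independent of one another, the state, the signals, and all randomizations. As in Zhao (2026), each successor receives a fresh draw of the record.

It matters that the errors are private. Suppose instead that everyone shared one reading of each action, and that $|\log L|\le\ell$. The public log odds would move by at most $\ell$ at each date and would stop moving outside $[-\ell,\ell]$. They would stay bounded, so learning would fail, as it does when $\sigma=0$.

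\section{Main Results}
\subsection{Asymptotic Learning with Arbitrary Signals}

\begin{theorem}[Learning under private observation noise]\label{thm:main}
For every $\sigma>0$ and every signal distribution $(F_0,F_1)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The prior is responsive.
\item Every Bayesian equilibrium satisfies $\PP(A_t=\omega)\to1$.
\end{enumerate}
In particular, under the uniform prior, asymptotic learning occurs for every informative signal and every positive noise level.
\end{theorem}

For the rest of this section, fix a responsive prior and an equilibrium. Every finite action history then has positive probability in both states. By symmetry it is enough to rule out a consensus on action $1$ in state $0$, so we call a choice of action $0$ \emph{dissent}. Define the following functions of the true history $A_{<t}=(A_1,\dots,A_{t-1})$:
\begin{equation}\label{eq:uDR}
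u_t=\PP_0(A_t=0\mid A_{<t}),\qquad
\Delta_t=u_t-\PP_1(A_t=0\mid A_{<t}),\qquad
R_t=\frac{\PP_1(A_{<t})}{\PP_0(A_{<t})}.
\end{equation}
Here $u_t$ is the rate of dissent in state $0$, $\Delta_t\ge0$ measures how much that rate depends on the state, and $R_t$ is the likelihood ratio of the true history. Agents do not observe these quantities.

\subsubsection{Consensus}

Although agents' records are not nested, their laws are those of a nested family. Introduce a \emph{reference observer} who takes no action, has no signal, and sees $Y_i=A_i+\sigma\xi_i$ for each $i$, with her own independent errors. Given $(\omega,A_{<t})$, her first $t-1$ readings have the same law as the record of agent $t$. Her belief
\[
\mu_t=\PP(\omega=1\mid Y_1,\dots,Y_{t-1})
\]
is a martingale, with limit $\mu_\infty$. Let $A_\infty=\one\{\mu_\infty>1/2\}$.

\begin{lemma}[Consensus]\label{lem:consensus}
Almost surely $\mu_\infty\ne1/2$, and $\PP(A_t\ne A_\infty)\to0$.
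\end{lemma}

We call $A_\infty$ the consensus action. It is a function of the observer's readings and also, almost surely, a function of the true actions. Comparing these two descriptions gives a strong restriction.

\begin{lemma}[The consensus is optimal given the true history]\label{lem:optimal}
Almost surely on $\{A_\infty=1\}$,
\[
\lim_{t\to\infty}R_t\ge\frac{1-\pi}{\pi}.
\]
\end{lemma}

The reason is that Gaussian readings can point almost conclusively to any finite history. If some finite history, followed by a consensus on $1$, favored state $0$, then an observer with such readings would never join that consensus.

\subsubsection{Dissent Is Frequent}

\begin{proposition}[Frequent dissent]\label{prop:frequent}
For every $p\in[1,2)$, almost surely in both states,
\[
\sum_t u_t^{\,p}=\infty.
\]
\end{proposition}

The exponent $2$ is the threshold for detection. Dissent at square-summable rates changes the law of an agent's record only by a density with finite moments of all orders. Suppose the equilibrium rates were $p$-summable for some $p<2$. We could then insert further dissent at rate $1/(\sqrt t\log t)$ without disturbing the consensus. We show that a dissenting action at date $t$ lowers $\log R_t$ by at least a constant times $1/\sqrt t$. Since $\sum_t1/(t\log t)$ diverges, finitely many insertions make $R_t$ as small as we like. The resulting history has positive probability, which contradicts Lemma~\ref{lem:optimal}.

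\subsubsection{Frequent Dissent Is Informative}

Frequent dissent need not by itself reveal the state, because dissenters may be ignoring their signals. The relevant measure of the information in the action at date $t$ is $\Delta_t^2/u_t$.

\begin{proposition}[Informative dissent]\label{prop:informative}
In state $0$, almost surely on $\{A_\infty=1\}$,
\[
\sum_t u_t^{3/2}=\infty\quad\Longrightarrow\quad\sum_t\frac{\Delta_t^2}{u_t}=\infty.
\]
\end{proposition}

To prove this we must show that social log odds cannot jump over a neighborhood of zero as the noise varies. The next lemma does so with a constant that is independent of the number of predecessors.

\begin{lemma}[A lower bound on the mass of undecided agents]\label{lem:band}
For every $w>0$ there is $c>0$, depending only on $w$, with the following property. Let $\Gamma$ be a Gaussian measure on $\RR^n$ with identity covariance, let $f_0,f_1:\RR^n\to\RR$ be convex, and put $M=\log(e^{f_0}+e^{f_1})$. Suppose that $V\ge e$ satisfies
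\begin{equation}\label{eq:bandhyp}
\Gamma(M\ge-V)\ge\frac34,\qquad \int e^{M/4}\,d\Gamma\le e^V.
\end{equation}
If $a:=\Gamma(f_1-f_0<-w)\le1/2$, then
\[
\Gamma\bigl(|f_1-f_0|\le w\bigr)\ge\frac{c\,a^{5/4}}{\sqrt{V\log V}}.
\]
\end{lemma}

We apply the lemma with $f_1-f_0$ equal to the social log odds and $V$ of order $\sum_{i\le t}u_i^{3/2}$. Proposition~\ref{prop:informative} then follows from the divergence of $\int^\infty dV/(V\log V)$. The two propositions imply that $R_t\to0$ along any wrong consensus on action $1$. Lemma~\ref{lem:optimal} forbids this, and Theorem~\ref{thm:main} follows.

\subsection{Learning without a Herd}

With bounded signals, society learns only because some agents keep making mistakes. Let $\eps_t=\PP(A_t\ne\omega\mid\omega,A_{<t})$.

\begin{theorem}[Slow learning]\label{thm:slow}
Suppose that $\sigma>0$, the prior is responsive, and private beliefs are bounded. In every Bayesian equilibrium, almost surely,
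\[
\eps_t\to0\qquad\text{and}\qquad\sum_t\eps_t^{\,p}=\infty\quad\text{for every }p\in[1,2).
\]
In particular, the fraction of wrong actions converges to zero, but infinitely many wrong actions are taken.
\end{theorem}

We do not obtain an upper bound on the time needed to learn. Our proofs also use the Gaussian form of the errors. They do not cover errors with bounded likelihood ratios, such as independent flips of the observed actions.

\section{Extension: Missing Observations Do Not Suffice}

Now replace \eqref{eq:noise} by the nonanonymous selective sampling of Zhao (2026). Given the history, agent $t$ sees the exact action of each $i<t$ independently with known probability $Q_{i,t}(A_i)$, and otherwise sees a blank in position $i$. These draws are fresh for each agent and, given the history, independent of the state and signals. Records again differ across agents, but they contain no false entries.

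\begin{theorem}[Herding under selective sampling]\label{thm:sampling}
Suppose that $Q_{i,t}(a)\ge q>0$ for all $i<t$ and both actions $a$. For every prior $\pi\in(0,1)$ and in every Bayesian equilibrium:
\begin{enumerate}[label=(\roman*)]
\item The sequence of actions is almost surely eventually constant.
\item Asymptotic learning occurs if and only if private beliefs are two-sided unbounded.
\end{enumerate}
\end{theorem}

Under selective sampling, a single dissenting action is seen beyond doubt by a fixed fraction of later agents. On average it moves their beliefs by a fixed amount, and a bounded martingale can do so only finitely often. Under noisy observation, an isolated dissenting action is almost always taken for an error. Dissent can therefore continue, and the information it carries can accumulate, while the consensus remains in place.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
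\setlength{\parskip}{0.55em}
\refitem Acemoglu, Daron, Munther A. Dahleh, Ilan Lobel, and Asuman Ozdaglar (2011). ``Bayesian Learning in Social Networks.'' \emph{Review of Economic Studies} 78(4), 1201--1236.

\refitem Amador, Manuel, and Pierre-Olivier Weill (2012). ``Learning from Private and Public Observations of Others' Actions.'' \emph{Journal of Economic Theory} 147(3), 910--940.

\refitem Arieli, Itai, Yakov Babichenko, and Wade Hann-Caruthers (2024). ``The Positive Effect of Garbling on Social Learning.'' Working paper.

\refitem Banerjee, Abhijit V. (1992). ``A Simple Model of Herd Behavior.'' \emph{Quarterly Journal of Economics} 107(3), 797--817.

\refitem Bikhchandani, Sushil, David Hirshleifer, Omer Tamuz, and Ivo Welch (2024). ``Information Cascades and Social Learning.'' \emph{Journal of Economic Literature} 62(3), 1040--1093.

\refitem Bikhchandani, Sushil, David Hirshleifer, and Ivo Welch (1992). ``A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades.'' \emph{Journal of Political Economy} 100(5), 992--1026.

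\refitem Borell, Christer (1975). ``The Brunn--Minkowski Inequality in Gauss Space.'' \emph{Inventiones Mathematicae} 30, 207--216.

\refitem Chen, Xiaoyu (2026). ``Comment on `Bayesian Learning in Social Networks': Social Learning with Bounded Beliefs.'' arXiv:2612.33492.

\refitem Ehrhard, Antoine (1983). ``Sym\'etrisation dans l'espace de Gauss.'' \emph{Mathematica Scandinavica} 53, 281--301.

\refitem Ingster, Yuri I., and Irina A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\refitem Kakutani, Shizuo (1948). ``On Equivalence of Infinite Product Measures.'' \emph{Annals of Mathematics} 49(1), 214--224.

\refitem Kartik, Navin, SangMok Lee, Tianhao Liu, and Daniel Rappoport (2024). ``Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning.'' \emph{Econometrica} 92(4), 1033--1062.

\refitem Le, Tho Ngoc, Vijay G. Subramanian, and Randall A. Berry (2017). ``Information Cascades with Noise.'' \emph{IEEE Transactions on Signal and Information Processing over Networks} 3(2), 239--251.

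\refitem Lov\'asz, L\'aszl\'o, and Santosh Vempala (2007). ``The Geometry of Logconcave Functions and Sampling Algorithms.'' \emph{Random Structures \& Algorithms} 30(3), 307--358.

\refitem Paouris, Grigoris, and Petros Valettas (2018). ``A Gaussian Small Deviation Inequality for Convex Functions.'' \emph{Annals of Probability} 46(3), 1441--1454.

\refitem Peres, Yuval, Mikl\'os Z. R\'acz, Allan Sly, and Izabella Stuhl (2020). ``How Fragile Are Information Cascades?'' \emph{Annals of Applied Probability} 30(6), 2796--2814.

\refitem Smith, Lones, and Peter N. S{\o}rensen (2000). ``Pathological Outcomes of Observational Learning.'' \emph{Econometrica} 68(2), 371--398.

\refitem Sudakov, Vladimir N., and Boris S. Tsirelson (1978). ``Extremal Properties of Half-Spaces for Spherically Invariant Measures.'' \emph{Journal of Soviet Mathematics} 9, 9--18.

\refitem Sugano, Tohya (2026). ``Social Learning on Deterministic Networks.'' arXiv:2612.21919.

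\refitem Vives, Xavier (1993). ``How Fast Do Rational Agents Learn?'' \emph{Review of Economic Studies} 60(2), 329--347.

\refitem Xu, Wenji (2025). ``Social Learning through Coarse Signals of Others' Actions.'' \emph{Journal of Economic Theory}.

\refitem Zhao, Zihan (2026). ``Social Learning with Selective Sampling.'' arXiv:2608.16599.\par
\endgroup

\appendix
\section{Proofs for noisy observation}

Unless stated otherwise, the prior is responsive and an equilibrium is fixed. The positive constants $c$ and $C$ may change from line to line. They never depend on the date, the dimension, or the history. We write $\Phi$ for the standard normal distribution function.

\subsection{Preliminaries}

We use three published inequalities. In each, $\Gamma$ is a Gaussian measure on $\RR^n$ with identity covariance.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Gaussian isoperimetry} (Borell, 1975; Sudakov and Tsirelson, 1978). If a Borel set has $\Gamma$-measure $\Phi(z)$, its Euclidean $r$-neighborhood has measure at least $\Phi(z+r)$.

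\item \emph{Ehrhard's inequality} (Ehrhard, 1983). The map $K\mapsto\Phi^{-1}(\Gamma(K))$ is concave under Minkowski convex combinations of convex sets. Applying this to the sublevel sets of a convex $f:\RR^n\to\RR$ shows that the nondecreasing function
\[
\psi_f(z)=\min\{r:\Gamma(f\le r)\ge\Phi(z)\}
\]
is convex. As for any quantile function, $\psi_f$ of a standard normal variable has the law of $f$, and $\Gamma(f\ge\psi_f(z))\ge\Phi(-z)$.

\item \emph{Cross-ratio isoperimetry} (Lov\'asz and Vempala, 2007, Theorem 2.5). Let $K$ be a convex body. For $x,y\in K$, let $x',y'$ be the endpoints of the chord through them, in the order $x',x,y,y'$, and put
\[
d_K(x,y)=\frac{\|x-y\|\,\|x'-y'\|}{\|x'-x\|\,\|y-y'\|}.
\]
If $\nu$ is a probability measure with a log-concave density supported on $K$, and $S_0,S_1,S_2$ is a measurable partition of $K$, then
\[
\nu(S_2)\ge\Bigl(\inf_{x\in S_0,\,y\in S_1}d_K(x,y)\Bigr)\nu(S_0)\,\nu(S_1).
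\]
Taking $\nu=\Gamma(\cdot\mid K)$ and using $\Gamma(K)\le1$, the same inequality holds with $\Gamma$ in place of $\nu$.
\end{enumerate}

\emph{Likelihoods.} Put $\theta=1/\sigma$ and $D_t=1-A_t$, and rescale each reading $y$ to $x=\theta(1-y)$. Given $D=d$, a rescaled record has law $\gamma_d$, the product Gaussian measure with mean $\theta d$ and unit variances. We use this symbol for both finite and infinite $d$, and write $\gamma_d[\varphi]=\int\varphi\,d\gamma_d$. Let $\gamma=\gamma_0$ be the law under unanimous choice of action $1$, and let $X$ be the reference observer's rescaled record. For finite $d$,
\[
\Lambda_d(x):=\frac{d\gamma_d}{d\gamma}(x)=\exp\bigl(\theta\langle d,x\rangle-\theta^2\|d\|^2/2\bigr).
\]
Define functions of $x\in\RR^{t-1}$ by
\[
Z_t^s=\sum_{d\in\{0,1\}^{t-1}}\PP(\omega=s,\,D_{<t}=d)\,\Lambda_d,\qquad
Z_t=Z_t^0+Z_t^1,\qquad
\lambda_t=\log Z_t^1-\log Z_t^0.
\]
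Then $\lambda_t$ is the social log odds of agent $t$. Each $\log Z_t^s$ is convex, with partial derivatives in $[0,\theta]$, so $\lambda_t$ is $\theta\sqrt t$-Lipschitz. The function $Z_t$ is the density of $X_{<t}$ with respect to $\gamma$. Hence $(Z_t)$ is a mean-one martingale under $\gamma$, and $(1/Z_t(X_{<t}))$ is a mean-one martingale under $\PP$.

\emph{Ties and full support.} By \eqref{eq:responsive}, the first agent uses a likelihood-ratio cutoff strictly inside the range of $L$, so $\PP_1(A_1=1)>\PP_0(A_1=1)$. For $t\ge2$ the analytic function $\lambda_t$ is therefore nonconstant, and its level sets are Lebesgue null. Ties thus have probability zero after the first date. With $G_s(z)=F_s(L<e^{-z})$, we obtain for $t\ge2$
\begin{equation}\label{eq:uformula}
u_t(d)=\gamma_d[G_0(\lambda_t)],\qquad
\Delta_t(d)=\gamma_d[(G_0-G_1)(\lambda_t)].
\end{equation}
The social belief has mean $\pi$, so it is at most $\pi$ at some record and at least $\pi$ at some record. By \eqref{eq:responsive}, continuity of $\lambda_t$, and full support of $\gamma_d$, both actions have positive probability after every history in both states.

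\emph{Undecided agents.} Fix $w>0$ with $F_0(L<e^{-w})>0$ and $F_0(L>e^w)>0$. The identity
\[
G_0(z)-G_1(z)=\int_{\{L<e^{-z}\}}(1-L)\,dF_0=\int_{\{L\ge e^{-z}\}}(L-1)\,dF_0
\]
shows that $G_0-G_1$ is nonnegative, and is at least some $c_0>0$ on $[-w,w]$. For $z<-w$ we have $G_0(z)\ge G_0(-w)\ge c_0$. For $z>w$ we have $G_1(z)\le e^{-w}G_0(z)$. Set
\[
a_t(d)=\gamma_d(\lambda_t<-w),\qquad b_t(d)=\gamma_d(|\lambda_t|\le w).
\]
Then, at every history and for $t\ge2$,
\begin{equation}\label{eq:abu}
c_0a_t\le u_t\le a_t+C\Delta_t,\qquad \Delta_t\ge c_0b_t.
\end{equation}
Let $r=\min\{1,2w/(\theta\sqrt t)\}$. The $r$-neighborhood of $\{\lambda_t<-w\}$ lies in $\{\lambda_t\le w\}$. Also $\Phi(z+r)-\Phi(z)\ge c\,r\,\Phi(z)$ for $z\le0$. So (T1) gives $b_t\ge c\,a_t/\sqrt t$ whenever $a_t\le1/2$. With \eqref{eq:abu}, this yields
\begin{equation}\label{eq:crude}
u_t\le c_0/2\quad\Longrightarrow\quad\Delta_t\ge c\,u_t/\sqrt t.
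\end{equation}

\subsection{Consensus}

\begin{proof}[Proof of Lemma~\ref{lem:consensus}]
Let $\alpha_t=\one\{\mu_t>1/2\}$ and
\[
J(\mu)=\frac12\int\bigl(\mu L-(1-\mu)\bigr)^+dF_0-\bigl(\mu-\tfrac12\bigr)^+.
\]
The function $J$ is continuous and nonnegative, and $J(1/2)>0$ because $F_0\ne F_1$. Hence $J(\mu)+|\mu-1/2|\ge c$ on $[0,1]$.

Agent $t$ maximizes $\EE[(\omega-\frac12)A_t]$. She does at least as well as someone who has the observer's first $t-1$ readings and a fresh signal, so
\[
\EE\bigl[(\omega-\tfrac12)A_t\bigr]\ge\EE\bigl[(\mu_t-\tfrac12)^++J(\mu_t)\bigr].
\]
Subtracting $\EE[(\mu_t-\frac12)A_t]$ gives
\begin{equation}\label{eq:cov}
\EE[(\omega-\mu_t)A_t]\ge\EE[J(\mu_t)]+\EE\bigl[|\mu_t-\tfrac12|\,\one\{A_t\ne\alpha_t\}\bigr]\ge c\,\PP(A_t\ne\alpha_t).
\end{equation}
Since $\xi_t$ is independent of $(\omega,\mu_t)$, the left side equals
\[
\EE[(\omega-\mu_t)Y_t]=\EE[(\mu_{t+1}-\mu_t)Y_t].
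\]
This tends to zero, because $\mu_t$ converges in mean square and $\EE[Y_t^2]\le1+\sigma^2$. Thus $\EE[J(\mu_\infty)]=0$, so $\mu_\infty\ne1/2$ and $\alpha_t\to A_\infty$ almost surely. Also $\PP(A_t\ne\alpha_t)\to0$, which completes the proof.
\end{proof}

As a limit in probability of the $A_t$, the variable $A_\infty$ is almost surely a function of $D$. Since $u_t=\EE_0[D_t\mid D_{<t}]$, the lemma and martingale convergence give
\begin{equation}\label{eq:ulimit}
\EE_0\bigl|u_t-(1-A_\infty)\bigr|\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
Fix $n$. For $d\in\{0,1\}^n$, let $m_d=\EE[(2\omega-1)A_\infty\one\{D_{\le n}=d\}]$. For every Borel set $S\subseteq\RR^n$,
\[
\sum_dm_d\,\gamma_d(S)=\EE\bigl[(2\omega-1)A_\infty\one\{X_{\le n}\in S\}\bigr]
=\EE\bigl[(2\mu_\infty-1)A_\infty\one\{X_{\le n}\in S\}\bigr]\ge0.
\]
The first equality holds because $A_\infty$ is a function of $D$, and the second because it is a function of $X$. By continuity, $\sum_dm_d\Lambda_d(x)\ge0$ for every $x$.

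Fix $d$, take $x_i=r(2d_i-1)$, and let $r\to\infty$. Then $\Lambda_{d'}(x)/\Lambda_d(x)\to0$ for each $d'\ne d$, so $m_d\ge0$. By the monotone class theorem, $\EE[(2\omega-1)A_\infty\one_E]\ge0$ for every event $E$ determined by $D$. Hence $\PP(\omega=1\mid D)\ge1/2$ almost surely on $\{A_\infty=1\}$. The claim follows because $\pi R_t/(1-\pi)$ is the posterior odds given $D_{<t}$, which converge to the posterior odds given $D$.
\end{proof}

\subsection{Sparse dissent is hard to detect}

Call an adapted $\{0,1\}$-valued process $H=(H_t)$ \emph{$V$-sparse} if the conditional probabilities $v_t$ of $H_t=1$ given the past satisfy $\sum_tv_t^2\le V$ almost surely.

\begin{lemma}[Comparison with unanimity]\label{lem:sparse}
Let $H$ be $V$-sparse, and let $\varphi\ge0$ be a measurable function of finitely many coordinates.
\begin{enumerate}[label=(\roman*)]
\item For integers $k\ge1$ and $m\ge2$ there is $C$, depending only on $(k,m,\theta)$, such that
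\[
\EE\bigl[\gamma_H[\varphi]^k\bigr]\le e^{CV}\,\gamma\bigl[\varphi^{m/(m-1)}\bigr]^{k(1-1/m)}.
\]
\item Suppose that $\varphi\le1$, that $E$ is an event of positive probability, and that $\eta>0$. There is $c>0$, depending only on $(V,\PP(E),\eta,\theta)$, such that
\[
\EE\bigl[\gamma_H[\varphi]\bigm|E\bigr]\ge c\,\gamma[\varphi]^{1+\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Truncate all sequences after the last coordinate on which $\varphi$ depends.

(i) Let $H^1,\dots,H^m$ be independent copies of $H$, with conditional probabilities $v_t^1,\dots,v_t^m$. For $\zeta\ge0$, the process
\[
\exp\Bigl(\zeta\sum_{i\le t}H_i^1H_i^2-(e^\zeta-1)\sum_{i\le t}v_i^1v_i^2\Bigr)
\]
is a supermartingale in the product filtration. Since $\sum_iv_i^1v_i^2\le V$, we have $\EE\exp(\zeta\langle H^1,H^2\rangle)\le\exp((e^\zeta-1)V)$.

Put $W(x^1,\dots,x^k)=\EE\prod_{j=1}^k\Lambda_H(x^j)$. Gaussian integration and H\"older's inequality give
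\begin{equation}\label{eq:moment}
\int W^m\,d\gamma^{\otimes k}
=\EE\exp\Bigl(k\theta^2\sum_{i<j}\langle H^i,H^j\rangle\Bigr)
\le\EE\exp\Bigl(k\theta^2\tbinom m2\langle H^1,H^2\rangle\Bigr)\le e^{CV}.
\end{equation}
Now $\EE[\gamma_H[\varphi]^k]=\int\varphi^{\otimes k}\,W\,d\gamma^{\otimes k}$, and a second use of H\"older's inequality proves (i).

(ii) Let $W=\EE[\Lambda_H\mid E]$. Then $\log W$ is convex and $\gamma[W]=1$. By \eqref{eq:moment}, $\gamma[W^2]\le C_1:=e^{CV}/\PP(E)^2$. The Paley--Zygmund inequality gives $\gamma(W>1/2)\ge1/(4C_1)$.

Let $\psi=\psi_{\log W}$, and choose $z_0$ with $\Phi(-z_0)=1/(8C_1)$. Then $\psi(z_0)\ge-\log2$, while Markov's inequality gives $\psi(z_0+1)\le-\log\Phi(-z_0-1)$. By (T2), for $z\le z_0$,
\[
\psi(z)\ge\psi(z_0)-(z_0-z)\bigl(\psi(z_0+1)-\psi(z_0)\bigr).
\]
So $\psi(z)\ge-C_2(1+|z|)$ for all $z$, with $C_2$ depending only on $C_1$. It follows that $\gamma[W^{-1/\eta}]$ is bounded in terms of $C_1$ and $\eta$. By H\"older's inequality and $\varphi\le1$,
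\[
\gamma[\varphi]^{1+\eta}\le\gamma[\varphi W]\;\gamma[W^{-1/\eta}]^{\eta}.
\]
Since $\gamma[\varphi W]=\EE[\gamma_H[\varphi]\mid E]$, this proves (ii).
\end{proof}

\subsection{Proof that dissent is frequent}

\begin{proof}[Proof of Proposition~\ref{prop:frequent}]
Let $\delta_t=u_t(0,\dots,0)>0$ be the rate of dissent after a unanimous history. For $t\ge2$ it equals $\gamma[G_0(\lambda_t)]$. We first prove
\begin{equation}\label{eq:delta}
\sum_t\delta_t^{\,p}=\infty\qquad\text{for every }p\in[1,2).
\end{equation}
Suppose that the sum is finite for some such $p$. Put
\[
\beta=\frac p2<1,\qquad r_t=\frac1{\sqrt t\,\log t}\quad(t\ge3),\qquad\rho=\frac{1-\pi}{8\pi}.
\]

\emph{An auxiliary process.} Fix $T\ge3$, to be chosen below. We generate a sequence $D$ under a new law $\QQ$, keeping the equilibrium functions $u_t$, $\Delta_t$, and $R_t$ unchanged. Set $D_t=0$ for $t<T$, and let
\[
\tau=\inf\{t\ge T:R_t\le\rho\},\qquad\kappa=\inf\{t\ge T:u_t>\delta_t^\beta\}.
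\]
At each $t\ge T$, toss an independent coin with probability $r_t$ of heads. If it shows heads and $t<\tau$, call the date \emph{forced} and set $D_t=1$. Otherwise set $D_t=1$ with probability $u_t(D_{<t})$, as in state $0$.

\emph{The consensus is likely to survive.} Let $H_t=D_t\one\{t<\kappa\}$. The event $\{t<\kappa\}$ is determined by $D_{<t}$. So $H$ is $V$-sparse with
\[
V=\sum_{t\ge3}(\delta_t^\beta+r_t)^2<\infty,
\]
a bound that does not depend on $T$. Choose $m$ and then $k$ so that $k(1-1/m-\beta)\ge2$. On $\{\kappa=t\}$ we have $H_{<t}=D_{<t}$. Markov's inequality and Lemma~\ref{lem:sparse}(i), with $\varphi=G_0(\lambda_t)\le1$, give
\[
\QQ(\kappa=t)\le\QQ\bigl(u_t(H_{<t})>\delta_t^\beta\bigr)\le e^{CV}\delta_t^{\,k(1-1/m-\beta)}\le e^{CV}\delta_t^2.
\]
The right side is summable. We may therefore choose $T$ so that $\QQ(\kappa=\infty)\ge3/4$ and $\delta_t^\beta\le c_0/2$ for all $t\ge T$.

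\emph{The likelihood ratio becomes small.} The factor $R_{t+1}/R_t$ equals $1-\Delta_t/u_t$ if $D_t=1$, and $1+\Delta_t/(1-u_t)$ if $D_t=0$. At an unforced date $t\ge T$ it has conditional mean one. The running product of these factors over unforced dates is thus a nonnegative $\QQ$-martingale, and is almost surely bounded.

On $\{\kappa=\tau=\infty\}$, every head is a forced date, and by \eqref{eq:crude} its factor is at most $1-c/\sqrt t$. The coins are independent and $\sum_tr_t/\sqrt t=\infty$, so the sum of $1/\sqrt t$ over heads diverges almost surely. Hence $R_t\to0$ almost surely on this event, which is incompatible with $\tau=\infty$. We conclude that $\QQ(\kappa=\infty,\,\tau<\infty)\ge3/4$.

\emph{Return to the equilibrium law.} No date from $\tau$ onward is forced, so $R_t$ is then a nonnegative martingale started at or below $\rho$. It ever exceeds $4\rho$ with probability at most $1/4$. Therefore the event
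\[
E=\Bigl\{u_t\to0,\ \limsup_tR_t\le4\rho\Bigr\}
\]
satisfies $\QQ(E,\,\tau<\infty)\ge1/2$. There are countably many finite histories. So there is a history $d$, of some length $n-1$, on which $\tau=n$ and $\QQ(E\mid D_{<n}=d)>0$. After $d$, the process has its state-$0$ equilibrium law. Since $\PP_0(D_{<n}=d)>0$, we obtain $\PP_0(E)>0$.

By \eqref{eq:ulimit}, $A_\infty=1$ almost surely on $E$ in state $0$. As $4\rho<(1-\pi)/\pi$, this contradicts Lemma~\ref{lem:optimal}. Thus \eqref{eq:delta} holds.

\emph{From the unanimous history to realized histories.} Suppose that, for some state $s$, some $p\in[1,2)$, and some $V<\infty$, the event $E'=\{\sum_tu_t^p\le V\}$ has positive $\PP_s$-probability. In either state the conditional probability of dissent is at most $u_t$. So
\[
H'_t=D_t\,\one\Bigl\{\sum_{i\le t}u_i^p\le V\Bigr\}
\]
is $V$-sparse under $\PP_s$, and $H'=D$ on $E'$. Choose $\eta>0$ with $p(1+\eta)<2$. Lemma~\ref{lem:sparse}(ii) gives $\EE_s[u_t\mid E']\ge c\,\delta_t^{1+\eta}$ for all $t\ge2$. By Jensen's inequality,
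\[
c^p\sum_{t\ge2}\delta_t^{\,p(1+\eta)}\le\EE_s\Bigl[\sum_tu_t^p\Bigm|E'\Bigr]\le V,
\]
contrary to \eqref{eq:delta}.
\end{proof}

\subsection{Proof that dissent is informative}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Constants in this proof depend only on $w$. Let $b=\Gamma(|f_1-f_0|\le w)$. We may assume that $a>0$ and $b\le1/4$. Then $\Gamma(f_1-f_0>w)\ge1/4$.

\emph{Fluctuations of $M$.} The function $M$ is convex. Let $\psi=\psi_M$. By \eqref{eq:bandhyp}, $\psi(0)\ge-V$ and $e^{\psi(z)/4}\Phi(-z)\le e^V$. Hence $\psi(z)-\psi(0)\le C(V+z^2)$ for $z\ge0$. With $z'=z+\sqrt V$, convexity of $\psi$ gives
\begin{equation}\label{eq:fluct}
\psi(z)-\psi(-z)\le2\bigl(\psi(z)-\psi(0)\bigr)\le\frac{2z}{z'}\bigl(\psi(z')-\psi(0)\bigr)\le Cz\bigl(z+\sqrt V\bigr).
\end{equation}

\emph{Choice of scale.} Put $\ell=\log(V/a)\ge1$ and $z=k\sqrt\ell$, where $k\ge1$ is a constant chosen below. Define
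\[
B=\psi(z)-\psi(-z)+1+w,\qquad\eta=3\Phi(-z)\le2(a/V)^{k^2/2}.
\]
By \eqref{eq:fluct},
\begin{equation}\label{eq:B}
B\le Ck^2\bigl(\ell+\sqrt{V\ell}\bigr)\le2Ck^2\,V/a.
\end{equation}
Each of $a/2$, $1/8$, and $wa/(32B)$ is therefore at least $c\,k^{-2}(a/V)^2$. Since $a/V\le1/(2e)$, we can fix $k$, depending only on $w$, so that
\begin{equation}\label{eq:eta}
\eta\le\min\Bigl\{\frac a2,\ \frac18,\ \frac{wa}{32B}\Bigr\}.
\end{equation}

\emph{Truncation.} Let $K$ be the intersection of $\{M\le\psi(z)\}$ with a closed ball of measure at least $1-\Phi(-z)$. This is a convex body. The set $K'=K\cap\{M\ge\psi(-z)\}$ has measure at least $1-\eta$. Define the convex functions
\[
g_s=\max\{f_s,\ \psi(-z)-1-w\},\qquad s=0,1.
\]
On $K$, each takes values in an interval of length $B$. On $K'$ we have $\max\{f_0,f_1\}\ge\psi(-z)-1$. So at each point of $K'$, the differences $g_1-g_0$ and $f_1-f_0$ are equal, or are both at least $w$, or are both at most $-w$.

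Partition $K$ into
\[
S_0=K\cap\{g_1-g_0\le-w\},\qquad S_1=K\cap\{g_1-g_0\ge w\},\qquad S_2=K\setminus(S_0\cup S_1).
\]
Then $\Gamma(S_0)\ge a-\eta\ge a/2$, $\Gamma(S_1)\ge1/4-\eta\ge1/8$, and $\Gamma(S_2)\le b+\eta$.

\emph{Isoperimetry.} For distinct $x,y\in K$, with chord endpoints as in (T3), convexity gives
\[
g_s(y)-g_s(x)\le\frac{\|x-y\|}{\|x-y'\|}\bigl(g_s(y')-g_s(x)\bigr)\le B\,d_K(x,y).
\]
The same bound holds with $x$ and $y$ exchanged. If $x\in S_0$ and $y\in S_1$, one of the two functions $g_s$ differs by at least $w$ between them, so $d_K(x,y)\ge w/B$. By (T3),
\[
b+\eta\ge\frac wB\cdot\frac a2\cdot\frac18.
\]
With \eqref{eq:eta}, this gives $b\ge wa/(32B)$. Finally, $\ell\le(1+\log(1/a))\log V$, so the first bound in \eqref{eq:B} yields $B\le Ca^{-1/4}\sqrt{V\log V}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:informative}]
Work under $\PP_0$. Let $V_t=e+\sum_{i\le t}u_i^{3/2}$, which is a function of $D_{<t}$, and let
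\[
E=\{A_\infty=1,\ V_t\to\infty\}.
\]
We verify that, almost surely on $E$ and for all large $t$, Lemma~\ref{lem:band} applies with $\Gamma=\gamma_{D_{<t}}$, $f_s=\log Z_t^s$, $M=\log Z_t$, and $V$ a constant multiple of $V_t$. Recall that the observer's record $X$ has conditional law $\gamma_D$ given $D$.

\emph{The bound on $a_t$.} On $\{A_\infty=1\}$, the observer's log odds $\lambda_t(X_{<t})$ are eventually positive. By conditional dominated convergence, $a_t(D_{<t})\to0$ almost surely on this event.

\emph{The lower bound on $M$.} The nonnegative $\PP$-martingale $1/Z_t(X_{<t})$ is almost surely bounded, also under $\PP_0$. Thus $\gamma_D(\inf_tZ_t>0)=1$ for almost every $D$. Since $V_t\to\infty$ on $E$, we have $\gamma_D(\log Z_t\ge-V_t)\ge3/4$ there for all large $t$.

\emph{The upper bound on $M$.} Let $Z^*=\sup_tZ_t$. The maximal inequality gives $\gamma(Z^*>r)\le1/r$, so $\gamma[(Z^*)^{1/2}]\le2$. For each integer $j\ge1$, the process $H_t^{(j)}=D_t\one\{V_t\le2^j\}$ is $2^j$-sparse. Lemma~\ref{lem:sparse}(i) with $k=1$ and $m=2$, together with monotone convergence, gives
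\[
\EE_0\Bigl[\gamma_{H^{(j)}}\bigl[(Z^*)^{1/4}\bigr]\Bigr]\le\sqrt2\,\exp(C_12^j)
\]
for a constant $C_1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\gamma_{H^{(j)}}\bigl[(Z^*)^{1/4}\bigr]\le\exp\bigl((C_1+1)2^j\bigr)\qquad\text{for all large }j.
\]
Given $t$, choose $j$ with $2^{j-1}<V_t\le2^j$. Then $H^{(j)}_{<t}=D_{<t}$. Hence, on $E$ and for all large $t$,
\[
\gamma_{D_{<t}}\bigl[Z_t^{1/4}\bigr]\le\exp\bigl(2(C_1+1)V_t\bigr).
\]

\emph{Conclusion.} Lemma~\ref{lem:band} with $V=2(C_1+1)V_t$ now gives $b_t\ge c\,a_t^{5/4}/\sqrt{V_t\log V_t}$. By \eqref{eq:abu}, either $a_t\ge u_t/2$ or $\Delta_t\ge c\,u_t$. In both cases $\Delta_t\ge c\,u_t^{5/4}/\sqrt{V_t\log V_t}$. Since $V_t\le2V_{t-1}$,
\[
\frac{\Delta_t^2}{u_t}\ge c\,\frac{V_t-V_{t-1}}{V_t\log V_t}\ge c'\int_{V_{t-1}}^{V_t}\frac{dv}{v\log v}
\]
for all large $t$. The sum of the right sides diverges on $E$.
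\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the prior is not responsive, one action is optimal at the prior for almost every signal. It is then an equilibrium for every agent to choose that action, because records are uninformative. Learning fails in this equilibrium, so (ii) implies (i).

Suppose that the prior is responsive. By Propositions~\ref{prop:frequent} and~\ref{prop:informative}, $\sum_t\Delta_t^2/u_t=\infty$ almost surely on $\{A_\infty=1\}$ in state $0$. We apply the martingale form of Kakutani's (1948) argument. Let $h_t=\EE_0[\sqrt{R_{t+1}/R_t}\mid A_{<t}]\in(0,1]$. Then
\[
1-h_t\ge\frac12\Bigl(\sqrt{u_t}-\sqrt{u_t-\Delta_t}\Bigr)^2\ge\frac{\Delta_t^2}{8u_t}.
\]
The process $\sqrt{R_t}\big/\prod_{i<t}h_i$ is a nonnegative $\PP_0$-martingale, and hence is almost surely bounded. On $\{A_\infty=1\}$ its denominator tends to zero, so $R_t\to0$ there. By Lemma~\ref{lem:optimal}, $\PP_0(A_\infty=1)=0$.

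Exchanging the labels of states and actions gives $\PP_1(A_\infty=0)=0$. Thus $A_\infty=\omega$ almost surely, and Lemma~\ref{lem:consensus} gives $\PP(A_t=\omega)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By symmetry, consider state $1$. Since $\omega=A_\infty$ is a function of the observer's record, $\mu_\infty=1$ and $\lambda_t(X_{<t})\to\infty$ almost surely. Conditional dominated convergence gives $\eps_t=\gamma_D[G_1(\lambda_t)]\to0$.

Next, $G_1\ge(\essinf L)\,G_0$, so $\eps_t\ge c\,u_t$ by \eqref{eq:uformula}. Proposition~\ref{prop:frequent}, applied along a sequence $p\uparrow2$, shows that almost surely $\sum_t\eps_t^p=\infty$ for all $p\in[1,2)$. The fraction of wrong actions tends to zero by the strong law for bounded martingale differences. Their number is infinite by the conditional Borel--Cantelli lemma, since $\sum_t\eps_t=\infty$.
\end{proof}

\section{Proof of herding under selective sampling}

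\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
(i) Let the reference observer now see $A_i$ exactly when $\chi_i=1$, where the $\chi_i$ are i.i.d.\ Bernoulli$(q)$ and independent of everything else. Define $\mu_t$ and $\alpha_t$ from her record as before. Agent $t$ can simulate a record with the same state-conditional law by keeping each displayed action $a$ of agent $i$ with probability $q/Q_{i,t}(a)$. This is the thinning device of Zhao (2026). The payoff comparison behind \eqref{eq:cov} therefore applies, and \eqref{eq:cov} holds for every prior.

Let $p_t=\PP(A_t\ne\alpha_t)$. The observer knows $\alpha_t$ before date $t$ and $\chi_t(A_t-\alpha_t)$ after it. Hence
\[
q\,\EE[(\omega-\mu_t)A_t]=\EE[(\omega-\mu_t)\chi_t(A_t-\alpha_t)]=\EE[(\mu_{t+1}-\mu_t)\chi_t(A_t-\alpha_t)].
\]
By \eqref{eq:cov} and the Cauchy--Schwarz inequality,
\[
c\,q\,p_t\le q\,\EE[(\omega-\mu_t)A_t]\le\sqrt{q\,p_t\,\EE[(\mu_{t+1}-\mu_t)^2]}.
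\]
Thus $p_t\le\EE[(\mu_{t+1}-\mu_t)^2]/(c^2q)$, which is summable. So $A_t=\alpha_t$ for all large $t$, almost surely. The same display shows that the left side of \eqref{eq:cov} tends to zero, so $J(\mu_\infty)=0$ almost surely. In particular $\mu_\infty\ne1/2$, and $\alpha_t$ is eventually constant.

(ii) If beliefs are two-sided unbounded, then $J>0$ on $(0,1)$. Hence $\mu_\infty\in\{0,1\}$, so $\mu_\infty=\omega$ and learning occurs. This direction is also a case of Zhao's (2026) binary characterization.

Otherwise, by symmetry, assume $\essinf L>0$, so that $F_0\le CF_1$. Suppose that learning occurs. By (i), actions in state $1$ are almost surely eventually equal to $1$. There are countably many such sequences, so one of them, say $h$, has positive $\PP_1$-probability. Let
\[
e_t^s=\PP_s(A_t\ne h_t\mid A_{<t}=h_{<t}).
\]
Then $e_t^1<1$ for all $t$, and $\sum_te_t^1<\infty$. Given the history, the law of agent $t$'s record does not depend on the state. So $e_t^0$ and $e_t^1$ are the integrals of one $[0,1]$-valued function of the signal against $F_0$ and $F_1$. It follows that $e_t^0<1$ and $e_t^0\le Ce_t^1$. The sequence $h$ therefore has probability $\prod_t(1-e_t^0)>0$ in state $0$, which contradicts learning.
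\end{proof}

\end{document}
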